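# The critical exponent and sharp lifespan for the semilinear dissipative Timoshenko system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Timoshenko system on the line with frictional damping and source $|\psi|^p$. For every wave speed $a>0$, in the class of integrable data introduced by W. Chen, we prove that all small solutions are global if and only if $p>3$. Global existence was known for $a=1$, and its sharpness was conjectured by Chen. For $1<p\le3$ we determine the order of the shortest lifespan of data of size $\varepsilon$, and we show that blow-up occurs on an open dense set of data. We also determine how the critical exponent depends on the moment condition on the initial velocity.

## 1. Introduction

Let $a>0$ and $p>1$. We study real solutions on $\mathbb R$ of

$$
w_{tt}-(w_x-\psi)_x=0,\qquad \psi_{tt}-a^2\psi_{xx}-(w_x-\psi)+\psi_t=|\psi|^p, \tag{1}
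$$

with data $(w,w_t,\psi,\psi_t)(0)=U=(w_0,w_1,\psi_0,\psi_1)$ in $\mathcal H=H^1\times L^2\times H^1\times L^2$. The lifespan is denoted by $T(U)$. We write $\|\cdot\|_r$ for the $L^r$ norm and $\|\cdot\|=\|\cdot\|_2$.

For $0\le\gamma\le1$, let $X_\gamma$ be the space of data with finite norm

$$
\|U\|_{X_\gamma}=\|U\|_{\mathcal H}+\|w_0\|_1+\|(1+|x|)^\gamma w_1\|_1+\|\psi_0\|_1+\|\psi_1\|_1,
$$

subject to $\int w_1=0$ when $\gamma>0$.

### Known results

Ide, Haramoto and Kawashima [6] obtained the decay of the linear energy and showed that it involves a loss of regularity when $a\ne1$. For $a=1$, Racke and Said-Houari [10] proved small-data global existence for (1) when $p>12$, and asked what happens for smaller $p$.

The best result we know of is due to Chen [3, Theorem 2.3]. It gives global existence for $a=1$ and $p>3$, for data that are small in $X_1$ and have $(w_0,w_1)$ small in $H^2\times H^1$. Chen conjectured that $p>3$ is sharp, with blow-up both for $1<p<3$ and for $p=3$. For the linear system with $a>1/2$ and $\int w_1\neq0$, the same paper proves $\|w(t)\|\asymp t^{3/4}$ and $\|\psi(t)\|\asymp t^{1/4}$ and gives asymptotic profiles. The sequel [4] treats the undamped linear system and the limit of vanishing damping. We know of no earlier small-data blow-up result for (1).

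### New results

Define the shortest lifespan at size $\varepsilon$ by
$$T_\gamma(\varepsilon)=\inf\{T(U):\|U\|_{X_\gamma}\le\varepsilon\}.$$

**Theorem 1.** *Let $a>0$, $p>1$, $0\le\gamma\le1$ and $\beta=\gamma(p-1)/2$. For all sufficiently small $\varepsilon>0$ the following hold.*

1. *If $\beta<1$, then $T_\gamma(\varepsilon)\asymp\varepsilon^{-(p-1)/(1-\beta)}$.*
2. *If $\gamma=1$ and $p=3$, then $\exp(c\varepsilon^{-2})\le T_1(\varepsilon)\le\exp(C\varepsilon^{-2})$.*
3. *In all other cases $T_\gamma(\varepsilon)=\infty$, and solutions with $\|U\|_{X_\gamma}\le\varepsilon$ satisfy*
$$
\|\psi(t)\|_r\lesssim\varepsilon(1+t)^{-\frac\gamma2+\frac1{2r}}\quad(2\le r\le\infty),\qquad \|w(t)\|\lesssim\varepsilon(1+t)^{\frac34-\frac\gamma2}.
$$
*If moreover $\gamma=1$ and $\|(w_0,w_1)\|_{H^2\times H^1}\le\varepsilon$, then $\|\psi_x(t)\|\lesssim\varepsilon(1+t)^{-3/4}$.*

*The upper bounds in 1 and 2 are realized by $C_c^\infty$ data that are also $O(\varepsilon)$ in every fixed Sobolev norm.*

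In particular, for every $a>0$, both in $X_1$ and in Chen's smaller space, small-data global existence holds **if and only if $p>3$**. For $p<3$ the shortest lifespan has order $\varepsilon^{-2(p-1)/(3-p)}$. In $X_\gamma$ with $\gamma>0$ the critical exponent is $1+2/\gamma$. In $X_0$, small-data global existence fails for every $p$.

**Theorem 2.** *Let $a>0$. Suppose that $1<p\le3$ and $0\le\gamma\le1$, or that $p>1$ and $\gamma=0$. Then $\{U:T(U)<\infty\}$ contains an open dense subset of $X_\gamma$.*

These theorems prove the conjectured sharpness, including at the critical power. We do not prove that every datum obeying some sign condition blows up, as happens for the scalar damped wave equation. That stronger statement remains open.

As a by-product, for finite-energy data we remove the restriction $a>1/2$ from the linear results of [3] and find the exact constants. Define $g$, $G$ and $K$ by

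$$
g''+g'+a^2g=0,\quad g(0)=0,\quad g'(0)=1,\qquad \widehat G(t,\xi)=\frac{g(\xi^2t)}{\xi^2},\qquad \widehat K(t,\xi)=g(\xi^2t),
$$

where $\hat f(\xi)=\int e^{-ix\xi}f\,dx$.

**Theorem 3.** *Let $a>0$, $U\in X_0$, $P=\int w_1$ and $b=\sqrt{2+4a}$. The solution of the linear system satisfies*
$$
\lim_{t\to\infty}\frac{\|w(t)\|^2}{t^{3/2}}=\frac{4(b^2+2b-2)P^2}{3\sqrt\pi\,b^2(b+2)},\qquad
\lim_{t\to\infty}\frac{\|\psi(t)\|^2}{t^{1/2}}=\frac{4P^2}{\sqrt\pi\,b^2(b+2)}.
$$
*If $xw_1\in L^1$, then $\|\psi-PG_x\|=O(t^{-1/4})$. If $x^2w_1$ and $x(\psi_0+\psi_1)$ are in $L^1$, then*
$$\Big\|w-PG+G_x\int(xw_1+\psi_0+\psi_1)\,dx\Big\|=O(t^{-1/4}).$$

### Method

At large scales, a source acts on $\psi$ through the kernel $K$. Unlike the heat kernel, $K$ has integral zero, so the usual positivity arguments for Fujita-type blow-up [5, 9] do not apply directly.

We instead find a large nonnegative profile $\mu$ whose rescalings blow up by Levine's concavity method [8]. For $p<3$ these rescalings are small. For $p=3$ scaling preserves their mass, and a further idea is needed. We start with $N$ tiny, widely separated bumps. The nonlinearity slowly raises the mass of each bump to $N^{-1}\int\mu$, and we place the bumps so that they then merge into an approximation of $\mu$. The logarithmic evolution of the mass of a single bump is familiar from marginal parabolic problems [2].

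### Standard facts

The map $\psi\mapsto|\psi|^p$ is locally Lipschitz from $H^1$ to $L^2$. Hence (1) has a unique maximal solution in $C([0,T(U));\mathcal H)$, which depends continuously on $U$. By Gronwall's inequality, $\|\psi(t)\|_\infty$ is unbounded if $T(U)<\infty$. The propagation speed is at most $c_*=\max(1,a)$.

Put $u=(w,\psi)$ and $V(u)=a^2\|\psi_x\|^2+\|w_x-\psi\|^2$. With a general source $f$ in place of $|\psi|^p$, we have

$$
\tfrac12\tfrac{d}{dt}\big(\|u_t\|^2+V(u)\big)+\|\psi_t\|^2=\langle f,\psi_t\rangle. \tag{2}
$$

## 2. Linear estimates

Set
$$
\Delta=(\lambda^2+\xi^2)(\lambda^2+\lambda+1+a^2\xi^2)-\xi^2
=\lambda^4+\lambda^3+(1+(1+a^2)\xi^2)\lambda^2+\xi^2\lambda+a^2\xi^4,
$$
and let $A=\lambda\hat w_0+\hat w_1$ and $B=(\lambda+1)\hat\psi_0+\hat\psi_1$. The Laplace transform gives the linear solution as

$$
\begin{pmatrix}\hat w\\ \hat\psi\end{pmatrix}
=\frac1{2\pi i}\oint\frac{e^{\lambda t}}{\Delta}
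\begin{pmatrix}\lambda^2+\lambda+1+a^2\xi^2&-i\xi\\ i\xi&\lambda^2+\xi^2\end{pmatrix}
\begin{pmatrix}A\\B\end{pmatrix}d\lambda, \tag{3}
$$

where the contour surrounds all roots of $\Delta$. Define
$$m(t,\xi)=\frac1{2\pi i}\oint \frac{e^{\lambda t}}{\Delta}\,d\lambda,\qquad e_w=|\xi\hat w_0|+|\hat w_1|,\qquad e_\psi=|\xi\hat\psi_0|+|\hat\psi_1|.$$

The location of the roots is essentially known [3, 6]. Contour integrals let us treat all $a>0$ at once.

**Lemma 4.** *There are $\xi_0,c>0$ such that, for $t\ge0$, $|\xi|\le\xi_0$ and $0\le j\le3$,*
$$
|\partial_t^jm-\xi^{2j-2}g^{(j)}(\xi^2t)|\lesssim\xi^{2j}e^{-c\xi^2t}+e^{-ct}. \tag{4}
$$
*For $|\xi|\ge\xi_0$,*
$$
\begin{aligned}
|\xi\hat w|+|\hat w_t|&\lesssim e^{-ct}(e_w+e_\psi)+e^{-ct/\xi^2}(e_w+|\xi|^{-1}e_\psi),\\
|\xi\hat\psi|+|\hat\psi_t|&\lesssim e^{-ct}(e_w+e_\psi)+|\xi|^{-1}e^{-ct/\xi^2}(e_w+|\xi|^{-1}e_\psi).
\end{aligned} \tag{5}
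$$

*Proof.* We count roots by Rouché's theorem.

*Small frequencies.* For bounded $\zeta$ we have $\Delta(\xi^2\zeta)=\xi^4(\zeta^2+\zeta+a^2+O(\xi^2))$. Take a fixed contour in $\operatorname{Re}\zeta<0$ around the zeros of $\zeta^2+\zeta+a^2$. It encloses two roots and contributes
$$\xi^{2j-2}\big(g^{(j)}(\xi^2t)+O(\xi^2e^{-c\xi^2t})\big)$$
to $\partial_t^jm$. The other two roots are near the zeros of $\lambda^2+\lambda+1$ and contribute $O(e^{-ct})$. This proves (4).

*Intermediate frequencies.* Write $\Delta=\lambda^4+c_1\lambda^3+\dots+c_4$. For $\xi\ne0$ all $c_i$ are positive, and $c_1c_2c_3-c_3^2-c_1^2c_4=\xi^2>0$. By the Routh–Hurwitz criterion, all roots have negative real part. This gives uniform exponential decay on compact subsets of $\{\xi\ne0\}$.

*Large frequencies.* For $\lambda=\pm ia\xi+\zeta$ with $\zeta$ bounded,
$$
\Delta=\begin{cases}-\xi^2(4\zeta^2+2\zeta+1)+O(|\xi|),&a=1,\\ \pm ia(1-a^2)\xi^3(2\zeta+1)+O(\xi^2),&a\ne1.\end{cases} \tag{6}
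$$
Fixed contours in $\operatorname{Re}\zeta<0$ therefore enclose all four roots if $a=1$, and two roots if $a\neq1$. On these contours the matrix in (3), divided by $\Delta$, is $O(|\xi|^{-1})$. This gives the terms with $e^{-ct}$ in (5).

Now let $d=a^2-1\ne0$. Since $\Delta(\pm i\xi+\zeta)=\pm2id\xi^3\zeta+O(\xi^2)$, the remaining roots are $\lambda=\pm i\xi+O(1)$, and $|\partial_\lambda\Delta|\asymp|\xi|^3$ there. At such a root, $s=\lambda^2+\xi^2=O(|\xi|)$ satisfies $s=\xi^2/(d\xi^2+\lambda+1+s)$. Hence $s=O(1)$, and then
$$s=\frac1d-\frac{\lambda}{d^2\xi^2}+O(\xi^{-2}).$$
Taking imaginary parts gives $\operatorname{Re}\lambda=-1/(2d^2\xi^2)+O(|\xi|^{-3})$. Because $\lambda^2+\xi^2=O(1)$, the residues in (3) give the remaining terms in (5). ∎

Define $k$ by $\hat k=m_{tt}+\xi^2m$. Duhamel's formula for (1) reads
$$
\psi(t)=\psi_{\rm lin}(t)+\int_0^tk(t-s)*|\psi(s)|^p\,ds. \tag{7}
$$
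For data $(0,0,0,\psi_1)$ we have $\psi_{\rm lin}=k*\psi_1$. Note also that $K(t,x)=t^{-1/2}K(1,x/\sqrt t)$, where $K(1,\cdot)$ is a nonzero Schwartz function with integral zero. Put
$$\Omega(t,x)=\big(\sqrt{1+t}+|x|\big)^{-1}.$$

**Lemma 5.** *For $t\ge1$,*
$$
\|k(t)-K(t)\|_\infty\lesssim t^{-1},\qquad\|k(t)-K(t)\|_1\lesssim t^{-3/4}. \tag{8}
$$
*For $t\ge0$ and $1\le r\le\infty$,*
$$
|k(t,x)|\lesssim\Omega(t,x),\qquad\|k(t)\|_r\lesssim(1+t)^{-\frac12(1-\frac1r)}. \tag{9}
$$

*Proof.* For $|\xi|\le\xi_0$, (4) gives $|\hat k-\widehat K|\lesssim\xi^2e^{-c\xi^2t}+e^{-ct}$.

On the contours used with (6), the quotient $(\lambda^2+\xi^2)/\Delta$ equals $\xi^{-1}$ times a function of $\zeta$, up to $O(\xi^{-2})$. Thus, for $|\xi|\ge\xi_0$,
$$
\hat k=\xi^{-1}\sum_\pm h_\pm(t)e^{\pm ia\xi t}+O\big(\xi^{-2}e^{-ct}+|\xi|^{-3}e^{-ct/\xi^2}\big),\qquad|h_\pm(t)|\lesssim e^{-ct}.
$$
The inverse transform of $\xi^{-1}\mathbf 1_{|\xi|\ge\xi_0}$ is bounded, because the sine integral is bounded. We estimate the other terms in $L^1_\xi$ and $L^2_\xi$. This gives $\|k\|_\infty\lesssim1$ for $t\le1$, and
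$$\|k-K\|_\infty\lesssim t^{-1},\qquad \|k-K\|\lesssim t^{-5/4}\qquad(t\ge1).$$

The kernel $k(t)$ is supported in $|x|\le c_*t$. Cauchy–Schwarz on this interval, and the rapid decay of $K$ outside it, give the $L^1$ bound in (8). On the same interval $t^{-1}\lesssim\Omega$ for $t\ge1$, so (9) follows. ∎

By (3) and (4), the linear solution satisfies, for $|\xi|\le\xi_0$,
$$
\big|\hat w-\widehat G\,(\hat w_1-i\xi(\hat\psi_0+\hat\psi_1))\big|+|\hat\psi-i\xi\widehat G\hat w_1|\lesssim e^{-c\xi^2t}\|U\|_{X_0}. \tag{10}
$$
Here $|\widehat G|\lesssim te^{-c\xi^2t}$. By (5), the part of the solution with $|\xi|\ge\xi_0$ satisfies
$$
(1+t)^{1/2}\|w^{\rm hi}\|+(1+t)\|\psi^{\rm hi}\|+(1+t)^{3/4}\|\psi^{\rm hi}\|_\infty\lesssim\|U\|_{\mathcal H}. \tag{11}
$$

**Proof of Theorem 3.** The profile estimates follow from (10), (11), Taylor expansion of the transformed data at $\xi=0$, and $\|\xi^2\widehat G\|\lesssim t^{-1/4}$.

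By (10), (11) and dominated convergence in the variable $\xi\sqrt t$, the two limits equal
$$\frac{P^2}{2\pi}\int_0^\infty g(s)^2s^{-\nu-1}ds,\qquad \nu=\tfrac32\ \text{ and }\ \nu=\tfrac12 .$$
For $a\ne1/2$, let $-\alpha_1,-\alpha_2$ be the zeros of $\zeta^2+\zeta+a^2$. Then $g^2=(e^{-2\alpha_1s}+e^{-2\alpha_2s}-2e^{-s})/(1-4a^2)$, so the integral equals
$$\Gamma(-\nu)\,\frac{(2\alpha_1)^\nu+(2\alpha_2)^\nu-2}{1-4a^2}.$$
The sum of the two powers is $b$ for $\nu=1/2$ and $3b-b^3/2$ for $\nu=3/2$. Also $1-4a^2=b^2(4-b^2)/4$. This gives the stated constants. The case $a=1/2$ follows by continuity of the integral in $a$. ∎

## 3. Global existence and lower lifespan bounds

Let $\|U\|_{X_\gamma}\le\varepsilon$. Then $|\hat w_1|\lesssim\varepsilon|\xi|^\gamma$. By (5), (10) and (11), the linear solution satisfies all the estimates in part 3 of Theorem 1. For the nonlinear solution, put
$$
\mathcal B(t)=\sup_{s\le t}\ \max_{r\in\{2,\infty\}}(1+s)^{\frac\gamma2-\frac1{2r}}\|\psi(s)\|_r .
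$$

In (7) we use the $L^r\to L^r$ bound from (9) on $[t/2,t]$. On $[0,t/2]$ we use the $L^l\to L^r$ bound with $l=\max(1,2/p)$. Since $pl\ge2$, interpolation controls $\|\psi\|_{pl}$, and we get
$$
(1+t)^{\frac\gamma2-\frac1{2r}}\|\psi(t)\|_r\lesssim\varepsilon+\mathcal B(t)^p\Big[(1+t)^{1-\beta}+(1+t)^{-\theta}\int_0^t(1+s)^{\theta-\beta}ds\Big],
$$
where $\theta=(1/l-\gamma)/2$.

If $p<2$, then $1+\theta-\beta=1+p/4-\gamma p/2>0$. If $p\ge2$, then $\theta=(1-\gamma)/2\ge0$. Consequently $\mathcal B(t)\le C\varepsilon+C\Theta(t)\mathcal B(t)^p$, where
$$
\Theta(t)=\begin{cases}(1+t)^{1-\beta},&\beta<1,\\ \log(2+t),&\beta=\gamma=1,\\ 1,&\text{otherwise.}\end{cases}
$$
By continuity, $\mathcal B\le2C\varepsilon$ as long as $\Theta(t)\varepsilon^{p-1}$ stays below a fixed small constant. This proves the lower bounds in parts 1 and 2. It also proves global existence and the $L^r$ bounds in part 3.

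In part 3 we have $p>3$, and $f=|\psi|^p$ satisfies $\int_0^t\|f\|_{L^1\cap L^2}\,ds\lesssim\varepsilon^p(1+t)^{(1-\gamma)/2}$. By (10) and (11), data $(0,0,0,f)$ produce a displacement of $L^2$ norm $\lesssim(1+t)^{1/4}\|f\|_{L^1\cap L^2}$. Duhamel's formula now gives the bound for $w$.

Finally, (5) and (10) give
$$\|k_x(t)*f\|\lesssim(1+t)^{-3/4}\|f\|_{L^1\cap L^2},\qquad\|k_x(t)*f\|\lesssim(1+t)^{-1/2}\|f\|.$$
Using the first on $[0,t/2]$ and the second on $[t/2,t]$ gives the bound for $\psi_x$. ∎

## 4. A blow-up criterion

The following is a version of Levine's argument [8] that allows positive energy. See [1, 7] for related criteria.

**Lemma 6.** *Let $0<\tau<T(U)$, and evaluate the following at time $\tau$:*
$$
I_0=\|u\|^2+\frac\tau2\|\psi\|^2,\qquad I_1=2\langle u,u_t\rangle+\|\psi\|^2,
$$
$$
D=\frac1{p+1}\Big(2\int|\psi|^p\psi\,dx-\frac{\|\psi\|^2}\tau\Big)-V(u)-\Big\|u_t-\frac u\tau\Big\|^2 .
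$$
*If $I_1>0$ and $D>0$, then*
$$T(U)\le\tau+\frac2{p-1}\max\Big\{\frac{2I_0}{I_1},\sqrt{\frac{I_0}D}\Big\}.$$

*Proof.* By (2), the energy $E=\frac12(\|u_t\|^2+V)-\frac1{p+1}\int|\psi|^p\psi$ satisfies $E'=-\|\psi_t\|^2$. Put $d_0=\|\psi(\tau)\|^2/(2\tau)$, and for $t\ge\tau$ define
$$
I=\|u\|^2+\int_\tau^t\|\psi\|^2ds+\tau^2d_0,\qquad Q=\|u_t\|^2+\int_\tau^t\|\psi_t\|^2ds+d_0 .
$$
Then $I(\tau)=I_0$, $I'(\tau)=I_1$, and
$$\tfrac12I'=\langle u,u_t\rangle+\int_\tau^t\langle\psi,\psi_t\rangle\, ds+\tau d_0 .$$
By Cauchy–Schwarz, $h=\sqrt I$ satisfies $h'^2\le Q$. The equations give
$$
\begin{aligned}
I''&=2\|u_t\|^2-2V+2\int|\psi|^p\psi\\
&=(p+3)\|u_t\|^2+(p-1)V+2(p+1)\int_\tau^t\|\psi_t\|^2ds-2(p+1)E(\tau)\\
&\ge(p+3)(Q-d_0)-2(p+1)E(\tau).
\end{aligned}
$$
Therefore
$$hh''\ge\frac{p+1}2\,y,\qquad\text{where}\quad y=h'^2-2E(\tau)-\frac{p+3}{p+1}d_0 .$$

At time $\tau$, $h'$ is the length of the projection of $(u_t,\sqrt{d_0})$ onto the line spanned by $(u/\tau,\sqrt{d_0})$. Hence
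$$h'(\tau)^2\ge\|u_t\|^2+d_0-\|u_t-u/\tau\|^2,$$
which gives $y(\tau)\ge D$.

As long as $y$ and $h'$ are positive, we have $h''>0$ and $y'\ge(p+1)yh'/h$. So both stay positive, and $y\ge y(\tau)(h/h(\tau))^{p+1}$. It follows that
$$h'^2=h'(\tau)^2+y-y(\tau)\ge\min\{h'(\tau)^2,D\}\,\big(h/h(\tau)\big)^{p+1}.$$
Integrating this inequality proves the lemma. ∎

## 5. The parabolic limit and subcritical blow-up

### 5.1 Rescaling

Let $\alpha=2/(p-1)$ and $R\ge1$, and write
$$w=R^{1-\alpha}W(t/R^2,x/R),\qquad\psi=R^{-\alpha}\Psi(t/R^2,x/R).$$
Then (1) becomes the following system with $F=|\Psi|^p$:
$$
W_{tt}=R^2(W_x-\Psi)_x,\qquad R^{-2}\Psi_{tt}+\Psi_t-a^2\Psi_{xx}-R^2(W_x-\Psi)=F. \tag{12}
$$
If $T(U)>R^2$, define the *state*
$$
\mathbf S_R(U)=\big(W,\ W_t,\ \Psi,\ \Psi_x,\ R^{-1}\Psi_t,\ R(W_x-\Psi)\big)\big|_{t=1}\in(L^2)^6 .
$$
Its norm is at most $CR^{\alpha+1/2}$ times the $\mathcal H$ norm of the original solution at time $R^2$.

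Put $m_R(t,\xi)=R^{-2}m(R^2t,\xi/R)$ and $k_R(t,x)=Rk(R^2t,Rx)$. By (4), for $|\xi|\le\xi_0R$,
$$
|\partial_t^jm_R-\xi^{2j-2}g^{(j)}(\xi^2t)|\lesssim R^{-2}\xi^{2j}e^{-c\xi^2t}+R^{2j-2}e^{-cR^2t}. \tag{13}
$$
By (3), a source $F$ in (12) contributes a term $\mathcal T_RF$ to the state. Its Fourier transform is $\int_0^1\mathbf M_R(1-s,\xi)\widehat F(s,\xi)\,ds$, where
$$
\mathbf M_R=\big(-i\xi m_R,\ -i\xi\partial_tm_R,\ \hat k_R,\ i\xi\hat k_R,\ R^{-1}\partial_t\hat k_R,\ -R^{-1}\partial_t^2m_R\big)
$$
and $\hat k_R=R^{-2}\partial_t^2m_R+\xi^2m_R$. Data $(0,0,0,R^{-\alpha}h(\cdot/R))$ act as the source $h(x)$ times a unit point mass at $t=0$.

Define $\mathcal T$ in the same way from the limit multiplier
$$\mathbf M=(-ig/\xi,\ -i\xi g',\ g,\ i\xi g,\ 0,\ 0),$$
with $g$ and $g'$ evaluated at $\xi^2t$. For $0\le t\le1$ we have $|\mathbf M|\lesssim|\xi|e^{-c\xi^2t}$, and (13) gives
$$
|\mathbf M_R-\mathbf M|\lesssim R^{-1}(1+\xi^2)e^{-c\xi^2t}+Re^{-cR^2t}\qquad(|\xi|\le\xi_0R). \tag{14}
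$$

The operator $\mathcal T$ is bounded from $L^2((0,1)\times\mathbb R)$ to $(L^2)^6$, by Cauchy–Schwarz in time. The operators $\mathcal T_R$ are bounded uniformly in $R$. Indeed, for zero data the energy identity for (12) gives
$$
\|W_t\|^2+R^{-2}\|\Psi_t\|^2+a^2\|\Psi_x\|^2+R^2\|W_x-\Psi\|^2+\int_0^t\|\Psi_t\|^2ds\le\int_0^t\|F\|^2ds,
$$
and $W$ and $\Psi$ are then bounded by integration in time.

By (14), $\mathcal T_RF\to\mathcal TF$ when $\widehat F$ has compact support in $[0,1)\times\mathbb R$. By density,
$$
R_n\to\infty,\quad F_n\to F\text{ in }L^2((0,1)\times\mathbb R)\quad\Longrightarrow\quad\mathcal T_{R_n}F_n\to\mathcal TF. \tag{15}
$$

### 5.2 A profile that forces blow-up

Let $Y=L^2\cap L^\infty$. For $\mu\in C_c^\infty$, consider the limit equation
$$
\Phi(t)=K(t)*\mu+\int_0^tK(t-s)*|\Phi(s)|^p\,ds. \tag{16}
$$
Since $\|K(t)\|_1$ is constant, a contraction argument gives a local solution in $Y$, which continues as long as its norm is bounded.

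**Lemma 7.** *There is a nonzero $\mu\in C_c^\infty$ with $\mu\ge0$ such that (16) has a solution $\Phi\in C([0,1];Y)$ with the following property. The vector*
$$\mathbf S_\infty=\mathcal F^{-1}\big(\mathbf M(1,\cdot)\hat\mu\big)+\mathcal T|\Phi|^p$$
*has an open neighbourhood $\mathcal N\subset(L^2)^6$ such that, for some constants $R_0$ and $C_0$,*
$$R\ge R_0,\quad T(U)>R^2,\quad\mathbf S_R(U)\in\mathcal N\quad\Longrightarrow\quad T(U)\le C_0R^2.$$

*Proof.* Choose $0\le\rho\in C_c^\infty$ such that $q=-\rho''$ satisfies
$$2\int|q|^pq\,dx>\|q\|^2. \tag{17}$$
To do so, mollify $(1-|x|)_+^2$ at a small scale. The negative part of $q$ stays bounded, with bounded support, while $\int q_+^{p+1}\to\infty$ as the scale tends to zero. So we can arrange $\int|q|^pq>0$. Multiplying $\rho$ by a large constant then gives (17).

For large $L$, put $q_L=q(\cdot/L)$ and $\mu=L^2\rho(\cdot/L)$, so that $\xi^2\hat\mu=\hat q_L$. We use the norm $\|f\|_{(L)}=\|f\|_\infty+L^{-1/2}\|f\|$. Until $L$ is fixed, constants are independent of $L$.

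For $0\le t\le1$,
$$
\|K(t)*\mu-tq_L\|_{(L)}\lesssim L^{-2},\qquad\|K(t)*|q_L|^p\|_{(L)}\lesssim L^{-1}.
$$
The first bound follows from $|g(s)-s|\lesssim s^2$. The second follows from $\int K=0$, $\|xK(t)\|_1\lesssim1$ and $|q|^p\in C_c^1$.

Thus $e(t)=\|\Phi(t)-tq_L\|_{(L)}$ satisfies $e(t)\le C/L+C\int_0^te$ as long as $e\le1$. By Gronwall's inequality, for large $L$ the solution exists on $[0,1]$ and $e\lesssim1/L$. In particular,
$$\big\||\Phi(t)|^p-t^p|q_L|^p\big\|\lesssim L^{-1/2}.$$
Since $\mathcal T$ is bounded and $|\mathbf M|\lesssim|\xi|$, we obtain
$$\|\mathcal T|\Phi|^p\|\lesssim L^{-1/2}+\|(|q_L|^p)'\|\lesssim L^{-1/2}.$$

Write $\mathbf S_\infty=(s_1,s_2,s_3,s_4,0,0)$, so that $s_3=\Phi(1)$. We have
$$|\xi g'(\xi^2)-g(\xi^2)/\xi|+|\xi g(\xi^2)|\lesssim|\xi|^3,\qquad\|\mu'''\|\lesssim L^{-1/2}.$$
Therefore, as $L\to\infty$,
$$
\|s_2-s_1\|+\|s_4\|\lesssim L^{-1/2},\qquad\frac{\|s_3\|^2}L\to\|q\|^2,\qquad\frac1L\int|s_3|^ps_3\to\int|q|^pq. \tag{18}
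$$

Now take $\tau=R^2$ in Lemma 6. In terms of $\mathbf S_R(U)=(S_1,\dots,S_6)$,
$$
\begin{aligned}
R^{2\alpha-3}I_0&=\|S_1\|^2+(\tfrac12+R^{-2})\|S_3\|^2,\\
R^{2\alpha-1}I_1&=2\langle S_1,S_2\rangle+2R^{-1}\langle S_3,S_5\rangle+\|S_3\|^2,\\
R^{2\alpha+1}D&=\frac{2\int|S_3|^pS_3-\|S_3\|^2}{p+1}-a^2\|S_4\|^2-\|S_6\|^2-\|S_2-S_1\|^2-\|S_5-R^{-1}S_3\|^2 .
\end{aligned}
$$
The right sides are continuous in $R^{-1}$ and in the state, because $S_4=\partial_xS_3$ and $H^1\subset L^{p+1}$. By (17), (18) and $2\langle s_1,s_2\rangle\ge-\|s_2-s_1\|^2$, all three are positive at $\mathbf S_\infty$ with $R^{-1}=0$, provided $L$ is large.

Fix such an $L$. For states near $\mathbf S_\infty$ and large $R$, the three quantities lie between positive constants. Lemma 6 gives $T(U)\le C_0R^2$. ∎

From now on $\mu$, $\Phi$ and $\mathcal N$ are fixed, and constants may depend on them.

**Lemma 8.** *Let $R_n\to\infty$ and $0\le t_n\to0$. Let $\Psi_n$ be solutions, rescaled by $R_n$, that exist beyond time $t_n$. Suppose that, for as long as they exist in $[t_n,1]$,*
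$$
\Psi_n(t)=\Lambda_n(t)+\int_{t_n}^tk_{R_n}(t-s)*|\Psi_n(s)|^pds,
\qquad\text{where}\quad\sup_{t_n\le t\le1}\|\Lambda_n(t)-K(t)*\mu\|_Y\to0 .
$$
*Then for large $n$ they exist beyond time $1$, and $\mathbf 1_{[t_n,1]}|\Psi_n|^p\to|\Phi|^p$ in $L^2((0,1)\times\mathbb R)$.*

*Proof.* Lemma 5 gives $\|k_R(t)\|_1\lesssim1$ and
$$\|k_R(t)-K(t)\|_1\lesssim\min\{1,(R^2t)^{-3/4}\}. \tag{19}$$
Subtract (16) and put $e_n=\|\Psi_n-\Phi\|_Y$. As long as $e_n\le1$, we get $e_n(t)\le o(1)+C\int_{t_n}^te_n$. Gronwall's inequality and the continuation criterion give existence beyond time $1$ and $\sup_{[t_n,1]}e_n\to0$. The convergence of the sources follows. ∎

### 5.3 Subcritical blow-up

Put $\mu_R=R^{-\alpha}\mu(\cdot/R)$, and define
$$U_R^{\rm I}=(0,-\mu_R',0,0),\qquad U_R^{\rm II}=(0,0,0,\mu_R).$$

**Proposition 9.** *For either family, $T(U_R)>R^2$ for large $R$, and $\mathbf S_R(U_R)\to\mathbf S_\infty$.*

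*Proof.* In the rescaled linear solutions, the frequencies $|\xi|\ge\xi_0R$ contribute less than any power of $R^{-1}$, by (5) and the rapid decay of $\hat\mu$.

For $U_R^{\rm I}$, formula (3) shows that the rescaled linear solution is
$$
\widehat\Psi_{\rm lin}=\xi^2m_R\hat\mu,\qquad\widehat W_{\rm lin}=-i\xi(m_R+n_R)\hat\mu,
$$
where $n_R=R^{-4}\partial_t^2m_R+R^{-2}(\partial_t+a^2\xi^2)m_R$. The last component of its state has transform $R\xi^2n_R\hat\mu$. By (13), $\Psi_{\rm lin}\to K*\mu$ in $C([0,1];Y)$, and the linear state tends to $\mathcal F^{-1}(\mathbf M(1,\cdot)\hat\mu)$. Now apply Lemma 8 with $t_n=0$, and then (15).

For $U_R^{\rm II}$, the linear state has the same limit by (14). The function $\Psi_{\rm lin}=k_R*\mu$ is uniformly bounded in $Y$. By Duhamel's formula, $\Psi$ therefore exists and is uniformly bounded in $Y$ on $[0,1/R]$ for large $R$. The source on this interval tends to zero in $L^1_tY$ and in $L^2_{t,x}$. By (19), Lemma 8 applies with $t_n=1/R_n$, and (15) completes the proof. ∎

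We have $\|U_R^{\rm I}\|_{X_\gamma}\lesssim R^{\gamma-\alpha}$, and the same bound holds in every Sobolev norm. The condition $\beta<1$ is equivalent to $\gamma<\alpha$. Taking $R=(C/\varepsilon)^{1/(\alpha-\gamma)}$, Lemma 7 gives
$$T_\gamma(\varepsilon)\le C_0R^2\lesssim\varepsilon^{-(p-1)/(1-\beta)}.$$
This completes part 1 of Theorem 1.

## 6. Critical blow-up

In this section $p=3$, so $\alpha=1$.

### 6.1 One bump

Fix $0\le\varphi\in C_c^\infty(-1,1)$ with $\int\varphi=1$. Let $\chi$ be the $\psi$-component of the solution with data $(0,0,0,\eta\varphi)$. Define its accumulated mass by
$$\kappa(t)=\eta+\int_0^t\|\chi(s)\|_3^3\,ds.$$

**Lemma 10.** *There is $\delta_0>0$ with the following property. If $0<\eta<\delta\le\delta_0$, the solution exists beyond a time $T_{\eta,\delta}$ at which $\kappa=\delta$. On $[0,T_{\eta,\delta}]$, with constants independent of $\eta$ and $\delta$,*
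$$
|\chi|\lesssim\kappa\,\Omega,\qquad\kappa'\lesssim\frac{\kappa^3}{1+t}, \tag{20}
$$
$$
\|\chi(t)-\kappa(t)K(t)\|_\infty\lesssim\kappa t^{-1}+\kappa^3t^{-1/2}\qquad(t\ge2). \tag{21}
$$
*Moreover,*
$$c(\eta^{-2}-\delta^{-2})\le\log(1+T_{\eta,\delta})\le C\eta^{-2}. \tag{22}$$

*Proof.* We work on the time interval where the solution exists and $\kappa\le\delta$. Let
$$\mathcal A(t)=\sup_{s\le t}\big\|\chi(s)/(\kappa(s)\Omega(s))\big\|_\infty.$$
This function is finite and continuous by finite propagation speed, and $\mathcal A(0)=0$.

Let $\nu$ be the positive measure consisting of $\eta\varphi(y)\,dy$ on $\{s=0\}$ and $|\chi(s,y)|^3\,dy\,ds$ on $\{s>0\}$. Then
$$\chi(t,x)=\int_{s\le t}k(t-s,x-y)\,d\nu,\qquad\nu\{s\le t\}=\kappa(t).$$
Since $\|\Omega(s)^3\|_1\lesssim(1+s)^{-1}$ and $\|y\,\Omega(s)^3\|_1\lesssim(1+s)^{-1/2}$, we have
$$
\nu\{t/2<s\le t\}\lesssim\mathcal A^3\kappa^3,\qquad\int_{s\le t}(|y|+\sqrt s)\,d\nu\lesssim\eta+\mathcal A^3\kappa^3\sqrt{1+t}. \tag{23}
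$$
Here $\mathcal A$ and $\kappa$ are evaluated at time $t$.

For $s\le t/2$, (9) gives
$$|k(t-s,x-y)|\lesssim\Omega(t,x)\big(1+|y|/\sqrt{1+t}\big).$$
By (23), this range contributes at most $C(\kappa+\mathcal A^3\kappa^3)\Omega(t,x)$ to $|\chi(t,x)|$.

For $t/2<s\le t$ we distinguish two cases.

- If $|y|\ge|x|/2$ or $|x|\le\sqrt{1+t}$, then $|\chi(s,y)|^3\lesssim\mathcal A^3\kappa^3\Omega(t,x)/(1+t)$. Here we use $\|k\|_1\lesssim1$.
- Otherwise $|k(t-s,x-y)|\lesssim\Omega(t,x)$. Here we use the first bound in (23).

So this range contributes at most $C\mathcal A^3\kappa^3\Omega(t,x)$.

Altogether $\mathcal A\le C+C\delta^2\mathcal A^3$. For small $\delta_0$, continuity gives $\mathcal A\le2C$. This proves (20), and shows that the solution persists while $\kappa\le\delta$.

For $t\ge2$ and $s\le t/2$, (8) and the mean value theorem give
$$|k(t-s,x-y)-K(t,x)|\lesssim t^{-1}(1+|y|+\sqrt s).$$
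The range $s>t/2$ contributes $O(\kappa^3t^{-1/2})$ to each of $\chi$ and $\kappa K$. Together with (23), this proves (21).

We have $|K(t,\cdot)|\gtrsim t^{-1/2}$ on an interval of length $\gtrsim\sqrt t$. After decreasing $\delta_0$, (21) therefore gives $\kappa'\gtrsim\kappa^3/t$ for $t\ge t_*$, where $t_*$ is independent of $\eta$ and $\delta$. Hence
$$\kappa(t)^{-2}\le\eta^{-2}-c\log(t/t_*).$$
So $\kappa$ reaches $\delta$, and the upper bound in (22) holds. The lower bound follows by integrating the second inequality in (20). ∎

### 6.2 Many bumps

For a large integer $N$, put $\delta=N^{-1}\int\mu$. Choose $y_1<\dots<y_N$ with
$$\int_{-\infty}^{y_j}\mu\,dx=(j-\tfrac12)\delta.$$
These points lie in a fixed compact interval, and $y_{j+1}-y_j\ge\delta/\|\mu\|_\infty$. Let $\mu^N$ be the measure with mass $\delta$ at each $y_j$. The distribution functions of $\mu^N$ and $\mu$ differ by at most $\delta$.

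For $0<\eta<\delta$, set
$$R=\sqrt{T_{\eta,\delta}},\qquad U_{N,\eta}=\Big(0,0,0,\ \eta\sum_{j=1}^N\varphi(\cdot-Ry_j)\Big).$$

**Proposition 11.** *Along any sequence of pairs $(N,\eta)$ with $N\to\infty$ and $R\ge N^2$, we eventually have $T(U_{N,\eta})>R^2$, and $\mathbf S_R(U_{N,\eta})\to\mathbf S_\infty$.*

*Proof.* Put $\ell=\log N$. Let $\Psi$ be the rescaled solution, and define
$$
Z_j(t,x)=R\chi(R^2t,R(x-y_j)),\qquad Z=\sum_jZ_j,\qquad v=\Psi-Z,\qquad J=|\Psi|^3-\sum_j|Z_j|^3 .
$$
Duhamel's formula gives
$$v(t)=\int_0^tk_R(t-s)*J(s)\,ds. \tag{24}$$
For $0<t\le1$, (9) and (20) give
$$\|k_R(t)\|_Y\lesssim t^{-1/2},\qquad|Z_j|\lesssim z_j:=\frac\delta{\sqrt t+|x-y_j|}.$$

**Step 1: interactions are negligible up to time $\delta$.** Let $y_{j(x)}$ be a point nearest to $x$. Put $z_*=z_{j(x)}$ and $z^*=\sum_{j\ne j(x)}z_j$. The spacing of the points gives $|x-y_j|\gtrsim\delta|j-j(x)|$. Since $N\delta$ is constant and the points lie in a fixed interval,
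$$\|z_*(t)\|^2\le\sum_j\|z_j(t)\|^2\lesssim\delta t^{-1/2},\qquad z^*\lesssim\frac\ell{1+|x|}.$$
We also have the pointwise bound
$$|J|\lesssim z_*^2z^*+(z^*)^3+\big(z_*^2+(z^*)^2+v^2\big)|v| .$$
So, as long as $\|v\|_Y\le1$,
$$\|J(s)\|_1\lesssim\delta\ell s^{-1/2}+\ell^3 .$$
For $t\le\delta$, (24) then yields $\|v(t)\|_Y\lesssim\delta\ell+\sqrt\delta\,\ell^3=o(1)$. By continuity, for large $N$ the solution exists beyond time $\delta$, and $\|v\|_Y\le1$ on $[0,\delta]$. The same bound for $J$ gives
$$
\int_0^\delta\|J\|_1\,ds\to0,\qquad\sup_{\delta\le t\le1}\Big\|\int_0^\delta k_R(t-s)*J\,ds\Big\|_Y\to0 . \tag{25}
$$

**Step 2: after time $\delta$ the solution follows $\Phi$.** Let $\delta\le t\le1$. Since $\kappa(R^2)=\delta$, (20) gives
$$0\le\delta-\kappa(R^2t)\lesssim\delta^3\ell. \tag{26}$$
Rescaling (21) and summing over $j$, we obtain
$$\|Z(t)-K(t)*\mu^N\|_\infty\lesssim N\Big(\frac\delta{Rt}+\frac{\delta^3\ell}{\sqrt t}\Big)\lesssim\frac1{R\delta}+\delta^{3/2}\ell .$$
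Integration by parts gives
$$\|K(t)*(\mu^N-\mu)\|_\infty\le\delta\|K_x(t)\|_1\lesssim\sqrt\delta.$$
Outside a fixed interval, both $Z$ and $K*\mu$ are bounded by $C/|x|$. Hence $Z-K*\mu\to0$ in $Y$, uniformly on $[\delta,1]$.

By (24), $\Psi$ satisfies the equation in Lemma 8 with starting time $\delta$ and
$$
\Lambda(t)=Z(t)+\int_0^\delta k_R(t-s)*J\,ds-\int_\delta^tk_R(t-s)*\sum_j|Z_j|^3\,ds .
$$
For $s\ge\delta$ we have $\sum_j\|Z_j(s)\|_3^3\lesssim N\delta^3/s\lesssim\delta$, so the last term is $O(\delta)$ in $Y$. With (25), this verifies the hypothesis of Lemma 8. Thus $T(U_{N,\eta})>R^2$ eventually, and (15) gives
$$\mathcal T_R\big(\mathbf 1_{[\delta,1]}|\Psi|^3\big)\to\mathcal T|\Phi|^3 .$$

It remains to show that the initial data and the source on $[0,\delta]$ together contribute $\mathcal F^{-1}(\mathbf M(1,\cdot)\hat\mu)+o(1)$ to the state.

**Step 3: the early contribution at low frequencies.** This contribution has Fourier transform
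$$\int\mathbf M_R(1-s,\xi)\,e^{-iy\xi}\,d\sigma(s,y),\qquad\sigma=\sum_j\nu_j+\mathbf 1_{[0,\delta]}J\,dy\,ds .$$
Here $\nu_j$ is the image of $\nu|_{\{s\le\delta R^2\}}$ under the map $(s,y)\mapsto(s/R^2,\,y_j+y/R)$.

By (26), $\nu_j$ has mass $\delta+O(\delta^3\ell)$. By (23), $\int|y-y_j|\,d\nu_j\lesssim\delta/R+\delta^3$. Together with (25), this shows that $\sigma$ has bounded total variation and that
$$\int e^{-iy\xi}d\sigma\to\hat\mu(\xi)\qquad\text{for every }\xi.$$
The measure $\sigma$ is supported in $\{s\le\delta\}$, and $\delta\to0$. By (14) and dominated convergence, the part of the transform with $|\xi|\le\xi_0R$ tends to $\mathbf M(1,\cdot)\hat\mu$ in $L^2$.

**Step 4: the early contribution at high frequencies.** We return to the original variables. For $t\le\delta R^2$, (20) and the bound $\|v\|_Y\le1$ give
$$\|\psi(t)\|_\infty\lesssim(1+t)^{-1/2},\qquad\|\psi(t)\|\lesssim(1+t)^{-1/4}.$$
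Thus $\||\psi|^3\|\lesssim(1+t)^{-5/4}$. Also $\|\psi_1\|_{H^1}\lesssim N\eta\lesssim1$. By (2) we get $\|\psi_x\|\lesssim1$, and therefore
$$\big\||\psi(t)|^3\big\|_{H^1}\lesssim(1+t)^{-1}.$$

By (5), the part with $|\xi|\ge\xi_0$ of the linear solution with data $(0,0,0,f)$ has $\mathcal H$ norm at most $C(1+t)^{-1}\|f\|_{H^1}$. So the high-frequency early contribution to the state is at most
$$
CR^{3/2}R^{-2}\Big(1+\int_0^{\delta R^2}\frac{dt}{1+t}\Big)\lesssim R^{-1/2}\log R\to0 .
$$
This completes the proof. ∎

**Proof of the upper bound in part 2 of Theorem 1.** There is an integer $N$ such that $T(U_{N,\eta})>R^2$ and $\mathbf S_R(U_{N,\eta})\in\mathcal N$ for every $\eta\in(0,\delta)$ with $R\ge N^2$. Otherwise we could choose a failing $\eta$ for each large $N$, contradicting Proposition 11.

Fix this $N$, and hence $\delta$. By (22), $R\to\infty$ as $\eta\to0$. For all small $\eta$, Lemma 7 and (22) give
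$$T(U_{N,\eta})\le C_0T_{\eta,\delta}\le\exp(C\eta^{-2}).$$
The norm of $X_1$ puts no weight on $\psi_1$. Hence $\|U_{N,\eta}\|_{X_1}\le CN\eta$, and likewise in each Sobolev norm. Taking $\eta=\varepsilon/(CN)$ completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

We use the following compactly supported data $S$:

- $U_R^{\rm II}$ if $p<3$, whose norm is $O(R^{1-\alpha})$;
- $U_{N,\eta}$ if $p=3$;
- $U_R^{\rm I}$ if $\gamma=0$ and $p>3$.

In each case $\|S\|_{X_\gamma}$ can be made arbitrarily small, and it is unchanged by translation. Fix such an $S$, supported in a compact interval $\mathcal I$.

Since $\mathcal N$ is open, continuous dependence and Lemma 7 give $r,T_1>0$ such that $T(S+U')\le T_1$ whenever $\|U'\|_{\mathcal H}<r$. Decrease $r$ so that also $T(U')>T_1$ for these $U'$. Choose $\vartheta\in C_c^\infty$ equal to $1$ on the $(2c_*T_1+1)$-neighbourhood of $\mathcal I$. A subscript $y$ will denote translation by $y$.

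Let $U\in X_\gamma$. Choose $y$ so large that $\|\vartheta_yU\|_{\mathcal H}<r$. The same inequality holds for all $\widetilde U$ in an $X_\gamma$-neighbourhood of $U$. We claim that $T(\widetilde U+S_y)\le T_1$ for all these $\widetilde U$.

Suppose not. The solution with data $\vartheta_y\widetilde U+S_y$ has some lifespan $T'\le T_1$. Consider a point $(t,x)$ with $t<T'$.

- If $[x-c_*t,x+c_*t]$ meets $\mathcal I+y$, then $\vartheta_y=1$ on this interval. At $(t,x)$ the solution agrees with the one whose data are $\widetilde U+S_y$.
- Otherwise it agrees at $(t,x)$ with the solution whose data are $\vartheta_y\widetilde U$.

Both comparison solutions have $\psi$ bounded on $[0,T_1]\times\mathbb R$. This contradicts the continuation criterion at $T'$, and the claim follows.

Thus $U+S_y$ is an interior point of the blow-up set. Its distance from $U$ is $\|S\|_{X_\gamma}$, which is arbitrarily small. ∎
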